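# De Sitter nonlinear sigma model: the accelerating universe as a global attractor

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider Einstein gravity coupled to a nonlinear sigma model with de Sitter target space, a barotropic fluid and a cosmological constant $\Lambda\le0$. The model has a de Sitter solution which is linearly stable for $\Lambda<0$ and marginal for $\Lambda=0$. We determine the fate of Friedmann solutions with arbitrarily large initial data and any spatial curvature. Every solution with a nonconstant scalar field approaches de Sitter space in at least one direction of time. Almost every solution is geodesically complete and has a de Sitter future, with one exception: flat universes with matter and $\Lambda<0$ also admit an open set of cyclic futures. When matter is present, Big Bang solutions exist and all of them start matter dominated. Those with a nonconstant scalar field end in de Sitter expansion. We also prove a no-hair theorem for Bianchi I universes with arbitrarily large shear when $\Lambda$ is zero or small and negative.

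## I. Introduction

Supernova observations [1] show that the expansion of the Universe is accelerating. The simplest explanation is a positive cosmological constant. By Wald's theorem [2], it drives a large class of expanding homogeneous universes to de Sitter space whatever their initial state. Dynamical candidates for dark energy, such as the phantom [3] and the quintom [4], are often examined only near their critical points, which leaves open which universes reach the accelerating phase.

Lee, Lee, Moon and Oh [5] proposed a model of four scalar fields with a de Sitter target space and no potential. One field depends on time, and the other three are identified with the spatial coordinates, as in Ref. [6]. They found a de Sitter solution and showed that, without matter, it is linearly stable under homogeneous isotropic perturbations when the bare cosmological constant is negative. They left undecided the case $\Lambda=0$, and whether the acceleration can emerge from a matter-dominated epoch.

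Kouwn, Moon and Oh [7] added a fluid and an exponential potential, and listed the critical points. They found an exact solution joining a matter era to de Sitter space, for a tuned negative potential. Kakushadze [8] studied the flat vacuum equations as a theory of massive gravity. For $\Lambda=0$ he obtained a closed-form bounce between two de Sitter phases. He argued from asymptotic expansions that such bounces exist below a critical graviton mass, and apparently not above it.

In this paper we replace these local and special results by global ones, valid in the whole parameter range that Ref. [5] found stable or marginal. We show that a solution converges to de Sitter space as soon as the time-dependent field moves in the appropriate direction at one instant, however large the curvature and the matter density. We then determine the future of the remaining solutions up to a set of measure zero. This settles both of the questions above. It also shows that bounces between two de Sitter phases are generic in vacuum, including above the critical mass of Ref. [8].

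The difficulty is that a negative $\Lambda$ can reverse the expansion and a phantom can reverse the contraction, so the Hubble rate has no fixed sign. We use a monotone function of the kind that Heinzle and Uggla [9] derive from scale symmetries, together with the invariant measure on cosmological solutions [10]. Matter and curvature destroy the monotonicity, but we show that their total effect on it is finite.

The plan is as follows. Section II sets up the equations, and Sec. III proves convergence to de Sitter space. Section IV classifies the other solutions. Sections V and VI treat the matter era and anisotropy. Section VII discusses the remaining cases of Ref. [5], and Sec. VIII concludes.

## II. The action and cosmological equations

In units $M_p=1$, the action of Ref. [5] is

$$S=\int d^4x\sqrt{-g}\Big[\frac R2-\frac1{\lambda^2}g^{\mu\nu}G_{\alpha\beta}\,\partial_\mu\Phi^\alpha\partial_\nu\Phi^\beta-\Lambda+\mathcal L_m\Big],\qquad \Phi=(\phi,\sigma^i).\tag{1}$$

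We write the target and space-time metrics as

$$G=\epsilon\,(d\phi^2-b(\phi)^2d\sigma_k^2),\qquad ds^2=-dt^2+a(t)^2dx_k^2.\tag{2}$$

Here $d\sigma_k^2$ and $dx_k^2$ are the same three-metric of constant curvature $k$. For $k=0,1,-1$ we take $b=e^{\xi\phi}$, $\xi^{-1}\cosh\xi\phi$ and $\xi^{-1}\sinh\xi\phi$ respectively, with $\xi>0$. These are the three slicings of one de Sitter target, and Ref. [5] uses the first. For $k=-1$, $\phi=0$ is only a coordinate singularity of the target. The ansatz $\sigma^i=x^i$, $\phi=\phi(t)$ solves the $\sigma^i$ equations. We set $\epsilon=-1$ until Sec. VII.

Matter is either absent or a fluid with a smooth equation of state satisfying $p(0)=0$ and $0\le dp/d\rho\le w<1$. This includes any mixture of dust and radiation. The continuity equation fixes a function $\rho(a)$ such that $a^3\rho$ is nonincreasing and $a^{3(1+w)}\rho$ is nondecreasing in $a$.

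Introduce

$$\psi=\frac{\phi}{\sqrt3\lambda},\quad v=\dot\psi,\quad H=\frac{\dot a}a,\quad \kappa=\sqrt3\lambda\xi,\quad L=-\frac\Lambda3,\quad F=\frac{b^2}{\lambda^2}-k,\quad Y=\frac F{a^2}.$$

The field equations become

$$H^2+v^2+L=Y+\rho/3,\tag{3}$$

$$\dot H+3H^2=2Y-3L+(\rho-p)/2,\tag{4}$$

$$\dot v+3Hv=F_\psi/2a^2.\tag{5}$$

The cases that Ref. [5] found stable, (B) and (D), and its marginal case (E) make up the range

$$\Lambda<0,\ \ \kappa^2<2\qquad\text{or}\qquad\Lambda=0,\ \ \kappa^2=2.\tag{6}$$

For $k=0$ we have $F=e^{2\kappa\psi}/\lambda^2$, and we put $F_{\min}=0$. Otherwise $F=F_{\min}+(3/\kappa^2)\sinh^2\kappa\psi$, with $F_{\min}=3/\kappa^2-1$ for $k=1$ and $F_{\min}=1$ for $k=-1$. Thus for $\kappa^2\le2$ the function $F$ is positive and convex, and

$$\frac{F_\psi}{2F}=\kappa+O(1/F)\ \ \text{as }\psi\to\infty,\qquad 0\le F-F_{\min}\le\frac{F_\psi}{2\kappa}\ \ \text{where }F_\psi>0.\tag{7}$$

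The right side of (3) decreases from $\infty$ to $0$ as $a$ grows. Hence $(\psi,H,v)$ are free initial data, with $(H,v)\ne(0,0)$ if $L=0$. "Almost every" refers to Lebesgue measure on these data.

For $k\ne0$ we use the symmetry $\psi\to-\psi$ freely. We call a solution *future de Sitter* if it exists for all later times and

$$v\to v_\infty>0,\qquad H\to\kappa v_\infty,\qquad Y\to3v_\infty^2.\tag{8}$$

For $\Lambda<0$ this forces $v_\infty^2=L/(2-\kappa^2)$, which is the solution of Ref. [5]. For $\Lambda=0$, $v_\infty$ depends on the data. In both cases $\rho$, $k/a^2$ and $\dot H$ tend to zero, so the total equation of state tends to $\omega=-1$.

All solutions are maximal, and $t_+$ denotes the future end of the time interval. The letters $c,C$ denote positive constants that may depend on the solution. We use Barbalat's lemma: an integrable function on a half-line with bounded derivative tends to zero.

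## III. De Sitter solution

**Theorem 1.** *Assume (6). If $\dot F>0$ at one instant, the solution is future de Sitter.*

For $k=0$ the hypothesis is simply $\dot\phi>0$. The universe may be contracting at that instant.

To prove this, we may suppose that $v>0$ and $F_\psi>0$ at $t=t_0$. By (5), the momentum $P=a^3v$ obeys

$$\dot P=aF_\psi/2.\tag{9}$$

Hence $P$ and $\psi$ increase for $t>t_0$. With $P_0=P(t_0)>0$, Eq. (3) gives

$$P_0^2\le a^4F+a^6\rho/3.\tag{10}$$

*Step 1: $\psi\to\infty$ as $t\to t_+$.* Suppose that $\psi$ is bounded. Since $a^6\rho\to0$ as $a\to0$, Eq. (10) bounds $a$ from below. Then $Y+\rho/3\le C/a^2$. So $H$, $v$ and $\dot a$ are bounded, and $t_+=\infty$.

Equation (9) now gives $\dot P\ge ca\ge ca|\dot a|$. Together with $P\ge P_0$, this implies $P\ge ca^2$. Thus $v\ge c/a\ge c/(1+t-t_0)$, which contradicts the boundedness of $\psi$.

*Step 2: matter becomes negligible.* Choose $a_1$ so that $a^6\rho/3\le P_0^2/2$ for $a\le a_1$. When $a\ge a_1$, we have $\rho/Y=a^2\rho/F\le C/F$. When $a\le a_1$, Eq. (10) gives $a\ge cF^{-1/4}$, so $a^2\rho\le Ca^{-1-3w}\le CF^{(1+3w)/4}$. In either case, using (7),

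$$r\equiv\frac\rho Y+\Big|\frac{F_\psi}{2F}-\kappa\Big|\le CF^{-3(1-w)/4}.\tag{11}$$

No assumption on the behavior of $a$ was needed.

*Step 3: bounded variables.* Let a prime denote $d/d\eta$, where $d\eta=\sqrt Y\,dt$. Put

$$h=\frac H{\sqrt Y},\quad u=\frac v{\sqrt Y},\quad \ell=\frac LY,\quad \chi=\kappa u-h,\quad q=2h+\kappa u.$$

Equations (3)–(5) become

$$\begin{aligned}h^2+u^2+\ell&=1+O(r),& (\ln Y)'&=2\chi+O(r),\\ u'&=\kappa-qu+O(r),& h'&=2-3\ell-qh+O(r).\end{aligned}\tag{12}$$

In particular $h$, $u$ and $\ell$ are bounded. Since $\psi'=u$ and $\psi\to\infty$, we have $\eta\to\infty$. Since $u>0$ and $r\to0$, the equation for $u$ shows that eventually $u\ge u_0$ for some $u_0>0$. So $\psi$ grows linearly in $\eta$, and $r$ decays exponentially by (11). The following lemma completes the proof, because it also gives $t=\int d\eta/\sqrt Y\to\infty$.

**Lemma 1.** *Assume (6). Let (12) hold for all large $\eta$, with $u\ge u_0>0$, $r\to0$ and $\int r\,d\eta<\infty$. Then $(h,u)\to(\kappa,1)/\sqrt3$, and $Y$ has a finite positive limit.*

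*Proof.* Put $z=\kappa h+u$, so that

$$(1+\kappa^2)u=z+\kappa\chi,\qquad z^2+\chi^2=(1+\kappa^2)(h^2+u^2).$$

From (12),

$$z'=3\kappa(h^2+u^2)-qz+O(r)=\chi(3u-z)+O(r),\tag{13}$$

$$\chi'=\kappa^2-2+3\ell-q\chi+O(r).\tag{14}$$

If $z\le u_0/2$, then $h<0$ and $\chi\ge\kappa u_0$, so $z'\ge c$ at late times. Hence eventually $z\ge u_0/2$.

Let $\nu=(2-\kappa^2)/(1+\kappa^2)\ge0$. Eliminating $u$ from (13), we obtain

$$\big(\ln (zY^{-\nu/2})\big)'=\frac{3\kappa}{1+\kappa^2}\,\frac{\chi^2}z+O(r).\tag{15}$$

The function $zY^{-\nu/2}$ is bounded above. Indeed, either $\nu=0$, or $L>0$ and $1/Y=\ell/L$ is bounded. Therefore $\int\chi^2d\eta<\infty$, and Barbalat's lemma gives $\chi\to0$.

It follows that $\ell'\to0$. Integrating (14) over intervals of unit length then gives $\ell\to(2-\kappa^2)/3$. Hence $z\to(1+\kappa^2)/\sqrt3$, and $h,u$ have the stated limits.

If $L>0$, then $Y=L/\ell$ converges. If $L=0$, Eq. (14) reads $\chi'=-q\chi+O(r)$ with $q\to\sqrt3\kappa>0$. So $\chi$ is integrable, and $\ln Y$ converges. ∎

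## IV. Stability

We now examine the solutions that Theorem 1 does not cover. Call a solution *future cyclic* if it exists for all later times, $Y\to0$, and $(a,H)$ approaches a closed orbit or a static point of

$$H^2=\rho/3-L-P_+^2/a^6\tag{16}$$

for some constant $P_+\ne0$. Oscillations of this kind, sustained by a ghost and a negative vacuum energy, are familiar [11].

**Theorem 2.** *Assume (6). Outside a closed set of initial data of measure zero, every solution is future de Sitter or future cyclic. Cyclic futures occur if and only if $k=0$, $\Lambda<0$ and matter is present. They then form a nonempty open set.*

By Theorem 1 we need only consider solutions with $\dot F\le0$ at all times. The solutions $\psi\equiv0$, which exist only for $k\neq0$, form a null set. Any other such solution with $k\ne0$ cannot reach $\psi=0$, because $F$ would increase immediately afterwards. We may therefore assume $F_\psi>0$ throughout. By (9), $P$ is negative and increases strictly to a limit $P_+\le0$.

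With $N=\ln a$, $\Pi=a^3H$ and $d\tau=dt/a^3$, the equations take the Hamiltonian form

$$\begin{gathered}\Pi^2+P^2=U\equiv a^4F+a^6(\rho/3-L),\qquad N_\tau=\Pi,\qquad\psi_\tau=P,\\ \Pi_\tau=\tfrac12U_N=2a^4F+a^6\big[(\rho-p)/2-3L\big],\qquad P_\tau=\tfrac12U_\psi=\tfrac12a^4F_\psi.\end{gathered}\tag{17}$$

For $L=0$ these imply $\Pi_\tau\ge cU$. If $a$ is bounded above to the future, then so is $U$, and the solution exists for all later $\tau$. This always happens when $L>0$, by (3) and the decrease of $F$. There are three cases.

**(i) $a$ is bounded and $P_+<0$.** Then $\psi\to-\infty$, so $k=0$ and $F\to0$. The inequality $U\ge P_+^2$ bounds $a$ from below, so $t_+=\infty$. We must have $L>0$, since otherwise $\Pi_\tau\ge cP_+^2$ would make $\Pi$ unbounded.

Now $(N,\Pi)$ approaches the curve

$$\Pi^2=U_0(N)-P_+^2,\qquad U_0=a^6(\rho/3-L),$$

which is empty unless matter is present. Since $\rho-p$ decreases strictly with $a$, the function $U_0$ has exactly one critical point, a maximum. It tends to $0$ as $a\to0$ and to $-\infty$ as $a\to\infty$. The curve is therefore closed or a single point, and the solution is future cyclic.

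Conversely, let $k=0$ and $L>0$, and let $A(F)$ be the root of $F/A^2+\rho(A)/3=L$. Then $a\le A(F)$, and $A$ increases with $F$. Equation (17) gives $(P^2)_\tau=a^4F_\tau$. So if

$$P<0,\qquad P^2>A(F)^4F\tag{18}$$

holds at one time, then $P^2$ stays bounded away from zero and we are in case (i).

Condition (18) is open, and every solution in case (i) eventually satisfies it. When matter is present, it holds for data with $H=0$, $v<0$, fixed $\rho>3L$ and $F$ small.

**(ii) $a$ is bounded and $P_+=0$.** We show that these solutions form a null set. The function $a^4F_\psi=2P_\tau$ is integrable in $\tau$ and has bounded derivative, so it tends to zero. Let $U_{\min}(N)$ denote $U$ with $F$ replaced by $F_{\min}$. By (7),

$$\Pi^2-U_{\min}(N)=a^4(F-F_{\min})-P^2\to0.\tag{19}$$

The flow (17) preserves $d\Pi\wedge dN+dP\wedge d\psi$. Hence the map along orbits between two transversal surfaces in the constraint manifold preserves area. The surfaces $S_\delta=\{P=-\delta,\ F_\psi>0\}$ are transversal. They have coordinates $(N,\Pi)$ and area element $dN\,d\Pi$.

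Let $\mathcal O_n$ be the set of orbits in case (ii) that cross $S_{1/n}$ and afterwards satisfy $a\le n$ and $F\le n$. These sets exhaust case (ii). For $\delta\le1/n$, the area $A_n$ of $\mathcal O_n\cap S_\delta$ does not depend on $\delta$. The intersection lies in

$$D_n=\{a\le n,\ \Pi^2\le na^4+a^6\rho/3\},$$

which has finite area because $w<1$.

Fix $\alpha>0$. For $m\ge n$, consider the orbits of $\mathcal O_n$ on which $|\Pi^2-U_{\min}|\le\alpha$ once $P\ge-1/m$. By (19), these sets increase to $\mathcal O_n$ as $m\to\infty$. Measuring each of them on $S_{1/m}$, we find

$$A_n\le\text{area}\big(D_n\cap\{|\Pi^2-U_{\min}(N)|\le\alpha\}\big).$$

The right side tends to zero with $\alpha$. Thus $A_n=0$, and the orbits of case (ii) fill a null set.

**(iii) $a$ is unbounded.** Then $L=0$ and $\Pi$ increases. Eventually $\Pi>0$, and $N$ increases to infinity. From $d\Pi/dN\ge c\Pi$ we see that $d\psi/dN=P/\Pi$ is integrable, so $\psi$ has a finite limit $\psi_+$.

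Moreover $\Pi^2\le Ca^4$, so $dP/dN\ge ca^2F_\psi(\psi_+)$. Since $P<0$, this requires $F_\psi(\psi_+)=0$. Hence $k\ne0$ and $\psi\to0$.

We repeat the argument of (ii) on the surfaces $N=m$, $\Pi>0$, where the area element is $d\psi\,dP$. Consider the orbits with $\Pi>0$ and $|P|\le n$ for $N\ge n$. Those with $|\psi|\le\alpha$ for $N\ge m$ occupy an area of at most $4n\alpha$. Letting $m\to\infty$ and then $\alpha\to0$ shows that case (iii) is also a null set.

Finally, "$\dot F>0$ at some time" is an open condition on the data, as is (18). The remaining set is therefore closed. This proves Theorem 2. ∎

Along a causal geodesic with affine parameter $s$, $(dt/ds)^2$ is a constant plus a constant multiple of $a^{-2}$. So de Sitter and cyclic futures are both causally geodesically complete. Reversing time in Theorems 1 and 2, we obtain the following picture in the range (6).

* Every solution with $\psi\not\equiv0$ is asymptotically de Sitter in at least one direction of time, because $\dot F\ne0$ at some instant.
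* Almost every solution is causally geodesically complete in both directions.
* If $k\ne0$, or $\Lambda=0$, or matter is absent, almost every solution bounces from a contracting to an expanding de Sitter phase.

The parameter $\alpha$ of Ref. [8] equals $1-\kappa^2/2$, and the critical mass there corresponds to $\kappa^2=16/11$. At this value the linearized exponents become complex. The last statement shows that the bounces persist for all $0<\kappa^2<16/11$.

## V. Matter-dominated solution

Solutions of finite age are not generic, but they are the ones with a conventional early history.

**Theorem 3.** *Assume (6), with matter present. Every solution of finite age starts from $a=0$, with $3H^2/\rho\to1$ and $\psi\to\psi_0$ for some finite $\psi_0$. Every value of $\psi_0$ occurs. All these solutions, except $\psi\equiv0$, are future de Sitter.*

The last assertion follows from Theorem 1. A solution of finite age is not de Sitter in the past, so $\dot F\ge0$ at all times. The inequality is strict somewhere unless $\psi\equiv0$.

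For the first assertion, reverse time and suppose that $t_+<\infty$. Then $\dot F\le0$, and we may take $P_\tau\ge0$. If $a$ were unbounded, it would eventually increase as in case (iii). Then $H$ and $v$ would be bounded, giving $t_+=\infty$. So $a$ is bounded, $\tau\to\infty$, and $N_\tau$ is bounded. Since $\int a^3d\tau<\infty$, Barbalat's lemma gives $a\to0$. Hence $U$, $\Pi$ and $P$ tend to zero.

Put $M=a^6\rho/3$. For small $a$ we have $M\ge ca^3$, and therefore

$$U=M(1+O(a)),\qquad \Pi_\tau\ge cU,\qquad 0\le P_\tau\le Ca^4\le Ca\,\Pi_\tau.\tag{20}$$

Thus $\Pi$ increases to zero and $a$ eventually decreases. Integrating the last inequality up to $\tau=\infty$ gives $|P|\le Ca|\Pi|$. It follows that $3H^2/\rho=\Pi^2/M\to1$. Also $d\psi/dN=O(a)$, so $\psi$ converges.

For existence, start a solution at $a=a_n$ with $\psi=\psi_0$, $P=0$ and $\Pi>0$, where $a_n\to0$. As long as $|\psi-\psi_0|\le1$ and $\Pi^2\ge M/2$, we have

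$$\Big|\frac{dP}{da}\Big|=\frac{a^3|F_\psi|}{2\Pi}\le C\rho^{-1/2}.$$

Since $\rho$ decreases with $a$, this gives $|P|\le Ca\rho^{-1/2}$. Hence

$$|P|\le Ca\sqrt M,\qquad|\psi-\psi_0|\le Ca,\qquad\Pi^2=M(1+O(a)),\tag{21}$$

with constants independent of $n$. The two assumptions therefore persist up to some $a_1$ independent of $n$.

A subsequence of the data at $a_1$ converges, and the limiting solution satisfies (21) on $(0,a_1]$. Its age $\int da/(aH)$ is finite because $H\ge ca^{-3/2}$. ∎

Scalar dominance thus emerges from every matter-dominated Big Bang with $\psi\not\equiv0$. No potential is needed, and $\Lambda$ may have any negative value.

## VI. Anisotropic solution

Take $k=0$ and

$$ds^2=-dt^2+a^2\gamma_{ij}(t)\,dx^idx^j,\qquad\det\gamma=1,$$

with $\sigma^i=x^i$ and a comoving fluid. The matrix $\gamma$ need not be diagonal. Define

$$\Sigma=\tfrac12\gamma^{-1}\dot\gamma,\quad s^2=\tfrac16\operatorname{tr}\Sigma^2,\quad\bar y=F/a^2,\quad\mathcal Y=\bar y\,\gamma^{-1},\quad y=\tfrac13\operatorname{tr}\mathcal Y\ge\bar y.$$

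The field equations are

$$\begin{gathered}H^2+v^2+L=y+s^2+\rho/3,\qquad\dot H+3H^2=2y-3L+(\rho-p)/2,\\ \dot v+3Hv=\kappa y,\qquad\dot\Sigma+3H\Sigma=2(\mathcal Y-y\mathbf 1),\qquad\dot{\mathcal Y}=2(\kappa v-H-\Sigma)\mathcal Y.\end{gathered}\tag{22}$$

We regard $(a,\gamma,\psi)$ and their velocities as free data, and let the constraint determine $\Lambda$. We now set $Y=y+s^2$, and include $\gamma\to\mathbf 1$ and $\Sigma\to0$ in the meaning of "future de Sitter".

**Theorem 4.** *Consider data with $\Lambda=0$ and $H>0$. If matter is absent, assume also $2H+\kappa v>0$.*

*(a) If $\kappa^2=2$, the solution is future de Sitter.*

*(b) If $\kappa^2<2$, these data have a neighborhood in which all data with $\Lambda<0$ are future de Sitter.*

The initial shear is unrestricted. Only $|\Lambda|$ must be small compared with the data.

Define $\eta,h,u,\ell,\chi,q$ as in Sec. III, using the new $Y$. Put $\Omega=s^2/Y$ and $\Delta=Y/\bar y\ge1$. Note that $1-\Omega\ge1/\Delta$, and that $\Delta=1$ only if $\gamma=\mathbf 1$ and $\Sigma=0$. Equations (22) give

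$$\dot Y=2(\kappa v-H)Y-2(2H+\kappa v)s^2,$$

and therefore

$$\begin{gathered}(\ln\Delta)'=-2q\Omega,\qquad(\ln Y)'=2\chi-2q\Omega,\qquad u'=(1-\Omega)(\kappa-qu),\\ h'=(1-\Omega)(2-qh)-3\ell+\frac{\rho-p}{2Y},\qquad q'=(1-\Omega)(4+\kappa^2-q^2)-6\ell+\frac{\rho-p}Y.\end{gathered}\tag{23}$$

**Lemma 2.** *Let $L\ge0$. Suppose that $H>0$, $v>0$ and $\ell\le1/(2\Delta_0)$ on $[t_0,t_+)$, where $\Delta_0=\Delta(t_0)$. Then $\eta\to\infty$, $\Delta\to1$ and $\rho/\bar y\to0$. Moreover, eventually $u\ge u_0>0$, and (12) holds with $r=\Omega+\rho/Y$, which is integrable and tends to zero.*

*Proof.* Since $q>0$, we have $\Delta\le\Delta_0$. So $\gamma$ stays in a compact set and $Y\le\Delta_0F/a^2$. Also $a$ increases and $\dot P\ge\kappa aF$. Step 1 of Sec. III therefore applies and gives $\psi\to\infty$.

We have $\rho/Y\le\rho/\bar y\le C/F$. So $h$ and $u$ are bounded, and $\eta\to\infty$. Since $1-\Omega\ge1/\Delta_0$, Eq. (23) gives $u\ge u_0$ eventually. Hence $\rho/\bar y$ decays exponentially in $\eta$.

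Whenever $0<q\le1$, we have $q'\ge\kappa^2/\Delta_0$. So eventually $q\ge1$, and the equation for $\Delta$ gives $\int\Omega\,d\eta<\infty$.

The matrices $\hat\Sigma=\Sigma/\sqrt Y$ and $\hat{\mathcal Y}=\mathcal Y/Y$ are bounded and obey

$$\hat\Sigma'=2\big[\hat{\mathcal Y}-(1-\Omega)\mathbf 1\big]-q(1-\Omega)\hat\Sigma,\qquad\hat{\mathcal Y}'=2(q\Omega-\hat\Sigma)\hat{\mathcal Y}.$$

Barbalat's lemma gives $\Omega\to0$, so $\hat\Sigma\to0$ and $\hat{\mathcal Y}'\to0$. Integrating the first equation over unit intervals gives $\hat{\mathcal Y}\to\mathbf 1$. Since $\det\hat{\mathcal Y}=\Delta^{-3}$, we obtain $\Delta\to1$. ∎

*The case $\Lambda=0$.* Both $\Pi=a^3H$ and $P=a^3v$ increase, so $H$ stays positive.

Suppose that $2\Pi+\kappa P\le0$ forever, which by hypothesis requires matter. Then $\Pi$ and $P$ are bounded, and so are $H$, $v$ and $s$. Hence $t_+=\infty$ and $a^3\le C(1+t-t_0)$. But $\dot\Pi\ge ca^{-3w}$ is then not integrable, a contradiction. So eventually $q>0$, $\Delta$ is bounded and $y\ge cY$.

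Suppose next that $P\le0$ forever. Then $F$ and $Y$ are bounded, $t_+=\infty$ and $N\to\infty$. As in case (iii), $d\Pi/dN\ge c\Pi$ makes $\psi$ converge. But then $\dot P\ge\kappa aF\ge c$, again a contradiction.

So eventually $v>0$, and Lemma 2 applies. For $\kappa^2=2$, Lemma 1 now proves (a).

*The case $\Lambda<0$.* Linearize the vacuum evolution equations (22) at the de Sitter point. With $X=\ln\bar y$ and $\gamma=e^{2\beta}$, we find

$$\delta\ddot X+3H\delta\dot X+2(2-\kappa^2)Y\delta X=0,\qquad\delta\dot H+6H\delta H=2Y\delta X,\qquad\ddot\beta+3H\dot\beta+4Y\beta=0.\tag{24}$$

The last equation shows the squared graviton mass $4Y$, in agreement with Ref. [8]. For $\kappa^2<2$ all exponents have negative real part. Near this point the fluid is an exponentially decaying force of size $O(\rho)$. Hence all sufficiently close states with $\rho/L$ sufficiently small are future de Sitter.

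Measure time in units of $L^{-1/2}$. Let $\mathcal K$ be the compact set of isotropic vacuum states with $\ell=1/4$, $h\ge0$ and $u\ge0$. By Theorem 1, each of them converges to the de Sitter point. Over a bounded time, solutions depend continuously on the data and $\rho$ changes by a bounded factor. By compactness there is therefore a $\delta>0$, independent of $L$, such that every state within $\delta$ of $\mathcal K$ with $\rho\le\delta L$ is future de Sitter.

Fix $0<\delta_1<1$. By Lemma 2, the given $\Lambda=0$ solution reaches a time at which

$$H>0,\qquad v>0,\qquad\Delta<1+\delta_1,\qquad\rho/\bar y<\delta_1.\tag{25}$$

Nearby data with $L>0$ satisfy (25) at the same time, together with $\ell<1/4$.

While $\ell\le1/4$, Eq. (23) gives $u'>0$ at $u=0$, and $h'\ge2/\Delta-3/4>0$ at $h=0$. So $h$ and $u$ stay positive, and neither $\Delta$ nor $\rho/\bar y=a^2\rho/F$ increases. Thus (25) persists.

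If $\ell$ never reaches $1/4$, Lemmas 2 and 1 give the result. If it does, then at that time $Y=4L$, $\rho\le4\delta_1L$ and $\Delta<1+\delta_1$. For $\delta_1$ small enough, this state is within $\delta$ of $\mathcal K$ and has $\rho\le\delta L$. This proves (b). ∎

## VII. Nonperturbative solution and the saddle cases

The other cases of Ref. [5] are (A), with $\epsilon=+1$, its special value (F), with $\kappa=1$, and (C), with $\epsilon=-1$ and $\kappa^2>2$. For $k=0$ and either sign of $\epsilon$, the equations are

$$H^2=\epsilon(v^2-Y)+\frac{\Lambda+\rho}3,\qquad\dot H+3H^2=\Lambda-2\epsilon Y+\frac{\rho-p}2,\qquad\dot v+3Hv=\kappa Y.\tag{26}$$

In these cases the de Sitter point (8) has one positive and one negative exponent [5]. Near it, $H$ is a smooth positive function of $(Y,v,\rho)$. Using $N$ as time, we obtain a planar saddle for $(Y,v)$ with a perturbation that decays in $N$.

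By the usual stable manifold argument [12], the solutions that stay near the point for all $N\ge N_0$ cross $N=N_0$ in a Lipschitz curve. The solutions converging to it therefore form a null set, with or without matter.

In case (F) this can be seen explicitly, because (26) gives

$$\frac d{dt}\big[(v-H)e^{-3\psi}\big]=\tfrac12(\rho+p)e^{-3\psi}.\tag{27}$$

In vacuum the bracket is conserved. The nonperturbative solution of Ref. [5] has $v=H$, so it lies on the zero level. On any other level $|v-H|$ is proportional to $e^{3\psi}$, which is incompatible with (8). That solution is thus a separatrix. Table I collects the isotropic results.

**Table I.** Local and global behavior in the cases of Ref. [5].

| Case | $\epsilon$ | Parameters | Linear analysis [5] | Global result |
|---|---|---|---|---|
| (B), (D) | $-1$ | $\Lambda<0$, $\kappa^2<2$ | Stable | Almost every future is de Sitter, or cyclic if $k=0$ and $\rho>0$ |
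| (E) | $-1$ | $\Lambda=0$, $\kappa^2=2$ | Undecided | Almost every future is de Sitter |
| (C) | $-1$ | $\Lambda>0$, $\kappa^2>2$ | Saddle | The point (8) attracts a null set ($k=0$) |
| (A), (F) | $+1$ | $\Lambda>0$ | Saddle | The point (8) attracts a null set ($k=0$) |

## VIII. Conclusion and discussion

We have shown that the accelerating solution of the de Sitter nonlinear sigma model attracts solutions far beyond the linear regime. In the range (6), it is the future of every Friedmann solution for which $F$ increases at one instant. This includes every Big Bang solution with a nonconstant scalar field, and with matter these begin in a matter-dominated epoch. The only other future of positive measure is the cyclic one. The marginal case $\Lambda=0$ has no cyclic futures, and its final Hubble rate is set by the initial data. Arbitrarily large Bianchi I shear is also removed when $\Lambda$ is zero or sufficiently small and negative.

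Several questions remain. We have not classified Bianchi I solutions when $|\Lambda|$ is comparable with the initial data, nor described the exceptional null set in full. All our results are classical and concern homogeneous solutions. They do not address inhomogeneous perturbations or the quantum instability of the phantom field. We have also not compared the Big Bang solutions of Sec. V with observations.
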